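\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cart}{\mathbin{\square}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Excluding a rectangular grid: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rambaud showed that $k$-treedepth is bounded on a class of graphs exactly when, for some $\ell$, the class excludes as minors all products $F\cart P_\ell$ of a $k$-vertex tree and an $\ell$-vertex path. We give a short proof. Among the tree decompositions used by Bellenbaum and Diestel to prove Thomas' theorem, we take one that lexicographically maximizes the numbers of bags containing the vertices. An exchange argument and a breadth-first search then bound the $k$-treedepth. As in the original proof, the Grid-Minor Theorem is used as a black box. The resulting bound is exponential in a polynomial of $k$ and $\ell$.

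\medskip
\noindent\textbf{Keywords:} Graph minor, treedepth, lean tree decomposition, chordal graph.
\end{abstract}

\bigskip

Treewidth and treedepth both have simple obstructions: large grid minors for the former, by the Grid-Minor Theorem of Robertson and Seymour~\cite{RS}, and long paths for the latter. Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW} found an intermediate parameter whose obstructions are the $2\times\ell$ grids. Rambaud~\cite{Rambaud} placed these three results in a common family.

Let $k$ be a positive integer. Suppose that two graphs $G_1$ and $G_2$ share a set $K$ of fewer than $k$ vertices and no other vertex, and that $K$ is a clique in both. Any graph obtained from $G_1\cup G_2$ by deleting some (possibly no) edges inside $K$ is a \textbf{$(<k)$-clique-sum} of $G_1$ and $G_2$ along $K$. Consider the following conditions on a graph parameter $\pi$.
\begin{enumerate}[label=(\roman*)]
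\item\label{ax:empty} $\pi(\emptyset)=0$.
\item\label{ax:vertex} $\pi(G)\leq \pi(G-u)+1$ whenever $u\in V(G)$.
\item\label{ax:sum} $\pi(G)\leq\max\{\pi(G_1),\pi(G_2)\}$ whenever $G$ is a $(<k)$-clique-sum of $G_1$ and $G_2$.
\end{enumerate}
The pointwise maximum of all such parameters satisfies them too. It is the \textbf{$k$-treedepth} $\td_k$. Thus $\td_1$ is treedepth, $\td_2$ is the parameter of~\cite{HJMSW}, and $\td_k(G)=\tw(G)+1$ once $k\geq|V(G)|$.

By a \textbf{$(k,\ell)$-ladder} we mean a Cartesian product $F\cart P_\ell$, where $F$ is any tree with $k$ vertices and $P_\ell$ is the path with $\ell$ vertices. The purpose of this paper is to give a short proof of the main theorem of~\cite{Rambaud}.

\begin{theorem}[Rambaud~\cite{Rambaud}]\label{thm:main}
For every positive integer $k$ and every class of graphs $\mathcal C$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
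\item $\td_k$ is bounded on $\mathcal C$.
\item For some positive integer $\ell$, no member of $\mathcal C$ has a $(k,\ell)$-ladder as a minor.
\end{enumerate}
\end{theorem}

The hard implication is (2)$\Rightarrow$(1). It implies the Grid-Minor Theorem, and like~\cite{Rambaud} we use that theorem to bound the treewidth. What remains is the following statement, which we prove from Menger's Theorem and basic properties of tree decompositions.

\begin{theorem}\label{thm:bound}
Let $k,\ell,t$ be positive integers. If a graph $G$ with $\tw(G)<t$ has no $(k,\ell)$-ladder as a minor, then
\[
\td_k(G)\leq\big(8\ell t^{2k}\big)^{2t^2}.
\]
\end{theorem}

With a polynomial bound in the Grid-Minor Theorem~\cite{CC,CT}, this gives $\td_k(G)\leq 2^{(k+\ell)^{O(1)}}$ for all graphs with no $(k,\ell)$-ladder minor. The argument of~\cite{Rambaud} gives a tower of exponentials whose height grows with $k$.

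The case $k=2$ of Theorem~\ref{thm:main} is the result of~\cite{HJMSW}, recently extended to annotated graphs in~\cite{DHMMRS}. For general $k$, the only earlier proof we know is the original one. It splits the graph along small separators and recurses on torsos. Since torsos need not be minors, it develops a theory of ``nice pairs'' to move paths back to the graph, and it runs a nested induction on decompositions of subsets of vertices, which are rebuilt at each level. We need none of this, because we choose one ordinary tree decomposition at the start and keep it throughout.

Several of our ingredients are known. We minimize the potential function of Bellenbaum and Diestel's proof~\cite{BD} of Thomas' theorem~\cite{Thomas}, which is also used in~\cite{Rambaud}. Reordering two independent parts of a tree decomposition is the idea behind the Dealternation Lemma of Boja\'nczyk and Pilipczuk~\cite{BP}, itself rooted in work of Bodlaender and Kloks~\cite{BK}. Sequences of equal-size separators with a common intersection were used to find unavoidable minors by Oporowski, Oxley, and Thomas~\cite{OOT}. The properties of distance layers in chordal graphs that we use appear in~\cite{DMW,KP}. The new step is the tie-breaking rule of Section~\ref{sec:ladder} and its consequence, Lemma~\ref{lem:exchange}.

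\paragraph*{Outline of the paper.}
Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:prelim} collects the tools. The easy implication of Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:ladder} we choose the tree decomposition and turn certain sequences of its edges, called chains, into ladders. Section~\ref{sec:chain} shows how to find chains, and Section~\ref{sec:upper} completes the proof. Section~\ref{sec:conclusion} ends with a question. For completeness, the appendix proves the case of the theorem of~\cite{BD} that we use.

\section{Outline of the proof}\label{sec:outline}

Take a tree decomposition of $G$ of bounded width, and turn each bag into a clique. The $k$-treedepth of the resulting chordal graph $H$ is easy to analyze. Separating cliques of size less than $k$ cost nothing. When there are none, we partition the graph into distance layers, each of which has smaller clique number, and recurse. This gives a bound unless at some point there are very many layers. In that case we find a long \textbf{chain}: a sequence of separators along a path of the tree, each consisting of a common set $X$ and of $h\geq k$ vertices of its own, with no smaller separator of the decomposition between them.

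We want to turn a long chain into a ladder in $G$. If the decomposition is chosen as in~\cite{BD}, then $h$ disjoint paths of $G-X$ run along the chain, and these are the rows. The columns, however, may be missing. For example, let $G$ be a long cycle. All triangulations of $G$ give tree decompositions with the same bag sizes. The zigzag triangulation has a long chain whose two rows are the two sides of the cycle, and nothing joins them along the chain. A fan triangulation has no such chain.

This suggests preferring decompositions in which some vertex lies in many bags. We therefore number the vertices and break ties by maximizing the number of bags containing the first vertex, then the second, and so on. Suppose that the rows fall into two groups with no connection along a stretch of the chain. Then one group can wait while the other advances. If the group holding the vertex of highest priority waits at that vertex, the decomposition improves. Hence the rows are connected to each other along every stretch, and these connections are the columns.

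\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A set of vertices is \textbf{connected} if it is nonempty and induces a connected subgraph. Two sets \textbf{touch} if they intersect or are joined by an edge. A \textbf{$(Z,Z')$-path} starts in $Z$ and ends in $Z'$; it may have a single vertex. Disjoint always means vertex-disjoint. The empty set counts as a clique. If $a$ and $b$ are two nodes or two edges of a tree $T$, then $T[a,b]$ is the shortest path of $T$ containing both.

\subsection{Tree decompositions}

A \textbf{tree decomposition} $\mathcal D=(T,(W_z\mid z\in V(T)))$ of $G$ assigns a \textbf{bag} $W_z\subseteq V(G)$ to each node $z$ of a tree $T$. Each edge of $G$ must lie within a bag, and the nodes whose bags contain a given vertex $v$ must form a nonempty subtree $T_v$. The \textbf{width} is the largest size of a bag minus one, and $\tw(G)$ is the least possible width. The \textbf{adhesion} of an edge $e=zz'$ of $T$ is $S_e=W_z\cap W_{z'}$.

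We use two standard facts freely. First, if $Y\subseteq V(G)$ is connected, then $T_Y=\bigcup_{v\in Y}T_v$ is a subtree. Second, every $(W_p,W_q)$-path meets all the bags and all the adhesions along $T[p,q]$.

\begin{theorem}[Grid-Minor Theorem~\cite{RS}]\label{thm:grid}
For every positive integer $r$ there is an integer $t$ such that every graph with no $P_r\cart P_r$ minor has treewidth less than $t$.
\end{theorem}

The \textbf{fatness} of $\mathcal D$ is the tuple $(s_{|V(G)|},\dots,s_0)$, where $s_i$ counts the nodes with a bag of size $i$. Following~\cite{DM}, we call $\mathcal D$ \textbf{atomic} if its fatness is lexicographically minimum among all tree decompositions of $G$. Its width is then $\tw(G)$. Bellenbaum and Diestel proved that atomic tree decompositions are lean. We need only the following special case, whose proof is recalled in the appendix.

\begin{theorem}[Bellenbaum and Diestel~\cite{BD}]\label{thm:linked}
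Let $p,q$ be distinct nodes in an atomic tree decomposition of $G$. If $|S_e|\geq m$ for every edge $e$ of $T[p,q]$, then $G$ has $m$ disjoint $(W_p,W_q)$-paths.
\end{theorem}

\subsection{Attaching graphs along cliques}

The next lemma plays the role of the lemma on combining partial decompositions in~\cite{Rambaud}. When $V(G)=V(H)$ and $d=0$, it says that deleting edges does not increase $\td_k$.

\begin{lemma}\label{lem:attach}
Let $d\geq0$ be an integer, and let $G,H$ be graphs with $V(H)\subseteq V(G)$ and $G[V(H)]\subseteq H$. Suppose that for every component $C$ of $G-V(H)$, we have $\td_k(C)\leq d$ and the neighborhood of $C$ in $G$ is a clique of $H$. Then $\td_k(G)\leq\td_k(H)+d$.
\end{lemma}

\begin{proof}
Fix $d$, and call such a graph $G$ an extension of $H$. Let $\pi(H)$ be the least nonnegative integer such that $\td_k(G)\leq\pi(H)+d$ for all extensions $G$ of $H$. By the maximality of $\td_k$, it suffices to check that $\pi$ satisfies \ref{ax:empty}--\ref{ax:sum}.

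Condition~\ref{ax:empty} holds because disjoint unions are $(<k)$-clique-sums. If $G$ is an extension of $H$ and $u\in V(H)$, then $G-u$ is an extension of $H-u$. This gives~\ref{ax:vertex}, and shows that $\pi$ is finite.

Finally, let $H$ be a $(<k)$-clique-sum of $H_1$ and $H_2$ along $K$, and let $G$ be an extension of $H$. Assign each component of $G-V(H)$ to a graph $H_i$ in which its neighborhood is a clique. Let $G_i$ be the subgraph of $G$ induced by $V(H_i)$ and the components assigned to $H_i$, with $K$ made into a clique. Then $G_i$ is an extension of $H_i$, and $G$ is a $(<k)$-clique-sum of $G_1$ and $G_2$. This gives~\ref{ax:sum}.
\end{proof}

\section{Long ladder minors force large \texorpdfstring{$k$}{k}-treedepth}\label{sec:lower}

As in~\cite{Rambaud}, the reason for the lower bound is that deleting a vertex leaves half of a ladder intact. We apply this to a relaxation of ladders that survives clique-sums.

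\begin{proposition}\label{prop:lower}
If $G$ has a $(k,kn)$-ladder as a minor, then $\td_k(G)\geq\log_2(n+1)$.
\end{proposition}

\begin{proof}
A \textbf{fence} of length $n$ consists of connected sets $R_{i,j}$ and $C_{i,j}$, for $i\in[k]$ and $j\in[n]$, such that
\begin{enumerate}[label=(\alph*)]
\item sets with different indices $j$ are disjoint;
\item for each $j$, the sets $R_{1,j},\dots,R_{k,j}$ are pairwise disjoint, and so are $C_{1,j},\dots,C_{k,j}$; and
\item $R_{i,j}$ touches each of $C_{1,j},\dots,C_{k,j}$, and also $R_{i,j+1}$ if $j<n$.
\end{enumerate}
A $(k,kn)$-ladder minor gives such a fence: cut the ladder into $n$ blocks of $k$ consecutive copies of the tree, and take the rows and columns of each block. Let $\lambda(G)\geq 0$ be the maximum length of a fence in $G$. It suffices to show that $\pi(G)=\lceil\log_2(\lambda(G)+1)\rceil$ satisfies \ref{ax:empty}--\ref{ax:sum}. Condition~\ref{ax:empty} is clear. A vertex $u$ is used for at most one index $j$, so $\lambda(G)\leq2\lambda(G-u)+1$, which gives~\ref{ax:vertex}.

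Let $G$ be a $(<k)$-clique-sum of $G_1$ and $G_2$ along $K$, and consider a fence of positive length in $G$. One of the $k$ disjoint connected sets $\bigcup_jR_{i,j}$ avoids $K$, so we may assume that it lies in $V(G_1)\setminus K$. Every $C_{i,j}$ touches it, and hence meets $V(G_1)$. For each $j$, some $C_{i,j}$ avoids $K$ and thus lies in $V(G_1)\setminus K$. Therefore every $R_{i,j}$ meets $V(G_1)$ as well.

Since $K$ is a clique of $G_1$, a connected set of $G$ that meets $V(G_1)$ does so in a connected set of $G_1$. Apply this to the sets of the fence and to the unions of two touching sets. It follows that their intersections with $V(G_1)$ form a fence in $G_1$ of the same length. This gives~\ref{ax:sum}.
\end{proof}

\section{Finding a ladder along a chain}\label{sec:ladder}

Number the vertices of $G$ as $1,\dots,|V(G)|$. An atomic tree decomposition of $G$ is \textbf{extremal} if, among the atomic ones, it lexicographically maximizes
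\[
\big(|V(T_1)|,\ |V(T_2)|,\ \dots,\ |V(T_{|V(G)|})|\big).
\]
One exists, since all atomic tree decompositions of $G$ have the same number of nodes.

Let $e_1,\dots,e_n$, with $n\geq2$, be distinct edges appearing in this order on a path of $T$. They form a \textbf{chain} with \textbf{core} $X\subseteq V(G)$ and \textbf{height} $h\geq1$ if
\begin{enumerate}[label=(C\arabic*)]
\item $|S_{e_i}|=|X|+h$ for every $i$, and $|S_e|\geq|X|+h$ for every edge $e$ of $T[e_1,e_n]$; and
\item $S_{e_i}\cap S_{e_j}=X$ whenever $i\neq j$.
\end{enumerate}
For distinct edges $e,f$ of $T$, let $M(e,f)$ be the component of $T\setminus\{e,f\}$ incident with both, and let $V(e,f)$ be the union of its bags.

Consider a chain in an atomic tree decomposition. Theorem~\ref{thm:linked}, applied to the ends of $T[e_1,e_n]$, gives $|X|+h$ disjoint paths. Each of them meets each $S_{e_i}$, and so does it exactly once. Its vertices before this meeting occur only in bags on one side of $e_i$, and those after it only in bags on the other side. Discard the $|X|$ paths that meet $X$, and shorten the other $h$ to $(S_{e_1},S_{e_n})$-paths. We call these paths \textbf{rows} of the chain. They have the following properties.
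\begin{enumerate}[label=(R\arabic*)]
\item\label{row:meet} Each row meets $S_e\setminus X$ for every edge $e$ of $T[e_1,e_n]$, and it visits $S_{e_1},\dots,S_{e_n}$ in this order.
\item\label{row:segment} For $i<j$, the vertices of a row in $V(e_i,e_j)$ form a subpath from $S_{e_i}$ to $S_{e_j}$, which avoids $X$.
\end{enumerate}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:exchange}
Let $(e_1,e_2,e_3,e_4)$ be a chain with core $X$ in an extremal tree decomposition $\mathcal D$ of $G$. Then $S_{e_1}\setminus X$ lies in a single component of $G'=G[V(e_1,e_4)\setminus X]$.
\end{lemma}

\begin{proof}
Fix rows of the chain. They are paths in $G'$ and cover $S_{e_1}\setminus X$. Suppose for a contradiction that they do not all lie in one component of $G'$.

Let $m=|S_{e_1}|$. Call an edge $g$ of $T[e_1,e_4]$ \textbf{tight} if $|S_g|=m$, and in that case call the vertices of $S_g\setminus X$ tight too. Let $v$ be the smallest tight vertex, and let $e$ be a tight edge with $v\in S_e$. The edges of $T[e_1,e_4]$ whose adhesions contain $v$ are consecutive, and they do not include both $e_2$ and $e_3$. After reversing the chain if necessary, we may assume that they all come strictly before $e_3$.

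Put $f=e_4$ and $M=M(e,f)$. Write $e=p'p$ and $f=qq'$ with $p,q\in V(M)$, and let $P=T[p,q]$. Let $A$ be the set of vertices of $V(e,f)$ that lie in the component of $G'$ containing $v$, and let $B=V(e,f)\setminus(X\cup A)$. No edge of $G$ joins $A$ to $B$. Let $a$ be the number of rows in this component, and let $b\geq1$ be the number of other rows. Then $m=|X|+a+b$, and by~\ref{row:meet} every edge $g$ of $T[e,f]$ satisfies
\begin{equation}\label{eq:ab}
X\subseteq S_g,\qquad |S_g\cap A|\geq a,\qquad |S_g\cap B|\geq b.
\end{equation}
Both inequalities are equalities exactly when $g$ is tight.

\medskip\noindent\textit{The exchange.}
We first traverse $B$ while $A$ waits at $e$, and then traverse $A$ while $B$ waits at $f$. Formally, replace $M$ by two copies $M^1,M^2$, attached by the edges $p'p^1$, $q^1p^2$, and $q^2q'$. Give the copies $z^1,z^2$ of a node $z$ the bags
\begin{align*}
W_z^1&=(W_z\setminus A)\cup(S_e\cap A), & W_z^2&=(W_z\setminus B)\cup(S_f\cap B) &&\text{if } z\in V(P),\\
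W_z^1&=W_z\setminus A, & W_z^2&=W_z\setminus B &&\text{otherwise.}
\end{align*}
This is a tree decomposition of $G$. Indeed, an edge within $W_z$ avoids $A$ or avoids $B$, so it lies within $W_z^1$ or $W_z^2$. A vertex of $A$ keeps its old nodes in $M^2$, and if it belongs to $S_e$, these are joined to $p'$ through the first copy of $P$. The situation for $B$ is symmetric. A vertex of $X$ keeps its old nodes in both copies, including both copies of $P$. Moreover, by~\eqref{eq:ab}, all adhesions on the new path from $p'$ to $q'$ have size at least $m$.

\medskip\noindent\textit{The fatness does not increase.}
For $z\in V(M)$, define nonnegative integers
\[
(\alpha_z,\beta_z)=
\begin{cases}
(|W_z\cap A|-a,\ |W_z\cap B|-b)&\text{if } z\in V(P),\\
(|W_z\cap A|,\ |W_z\cap B|)&\text{otherwise.}
\end{cases}
\]
Then $|W^1_z|=|W_z|-\alpha_z$ and $|W_z^2|=|W_z|-\beta_z$. Root the new tree at $p'$. If $\beta_z=0$, then $W_z^1$ is contained in the bag of the parent of $z^1$. For $z\in V(P)$ this holds because $|W_z^1|=m$. For $z\notin V(P)$ it holds because $W_z^1\subseteq X$, and $X$ lies in every bag of the first copy of $P$. In the same way, if $\alpha_z=0$, then $W_z^2$ is contained in the bag of the parent of $z^2$. Contract each of these redundant nodes into its parent, and call the resulting tree decomposition $\mathcal D'$.

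In passing from $\mathcal D$ to $\mathcal D'$, a bag $W_z$ with $z\in V(M)$ disappears if $\alpha_z=\beta_z=0$. It is replaced by two smaller bags if $\alpha_z,\beta_z>0$, and by one bag of the same size otherwise. As $\mathcal D$ is atomic, only the last case occurs, and $\mathcal D'$ is atomic too.

\medskip\noindent\textit{The tie-break improves.}
For $z\in V(P)$, say that $A$ \textbf{rests} at $z$ if $\alpha_z=0$, and that $B$ rests at $z$ if $\beta_z=0$. We have just seen that exactly one of these holds. The bags of $\mathcal D'$ are those of $\mathcal D$ with the following changes along $P$: where $A$ rests, $W_z\cap A$ is replaced by $S_e\cap A$, and where $B$ rests, $W_z\cap B$ is replaced by $S_f\cap B$. By~\eqref{eq:ab}, for $Y\in\{A,B\}$,
\begin{equation}\label{eq:rest}
\text{if $Y$ rests at $z$, then $S_g\cap Y=W_z\cap Y$ for both edges $g$ of $T[e,f]$ at $z$.}
\end{equation}

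We claim that only tight vertices are removed from bags. Suppose that $A$ rests at $z$. Take the maximal subpath of $P$ through $z$ on which $A$ rests, and let $g$ be the next edge of $T[e,f]$. By~\eqref{eq:rest}, $S_g\cap A=W_z\cap A$, and this set has size $a$. Either $g=f$, or $B$ rests at the far end of $g$. In both cases $|S_g\cap B|=b$. Hence $g$ is tight, and so are the vertices of $W_z\cap A$. The same argument applies with $A$ and $B$ interchanged, which proves the claim. Thus no vertex smaller than $v$ is removed from a bag. Neither is $v$, since $v\in S_e\cap A$.

Finally, $S_{e_3}\cap B$ and $S_f\cap B$ are nonempty and disjoint. By~\eqref{eq:rest}, there is a node $z$ of $P$ between $e_3$ and $f$ at which $B$ does not rest. Then $A$ rests at $z$. No adhesion along $T[e_3,f]$ contains $v$, so~\eqref{eq:rest} gives $v\notin W_z$. The bag replacing $W_z$ does contain $v$. Hence $v$ lies in more bags of $\mathcal D'$ than of $\mathcal D$, and no smaller vertex lies in fewer. This contradicts the extremality of $\mathcal D$.
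\end{proof}

Every four consecutive members of a chain now provide a column. As in~\cite{Rambaud}, the pigeonhole principle selects many columns that connect the rows in the same way.

\begin{lemma}\label{lem:ladder}
Suppose that an extremal tree decomposition of $G$ has width less than $t$, and has a chain of $4\ell t^{2k}$ edges and height $h\geq k$. Then $G$ has a $(k,\ell)$-ladder as a minor.
\end{lemma}

\begin{proof}
Let $X$ be the core and let $R_1,\dots,R_h$ be rows. Note that $h\leq t$. The sets $V_j=V(e_{4j-3},e_{4j})\setminus X$, for $j\in[\ell t^{2k}]$, are pairwise disjoint: for $j<j'$, a vertex of $V_j\cap V_{j'}$ would belong to $S_{e_{4j}}\cap S_{e_{4j+1}}=X$.

By~\ref{row:segment}, each row meets $V_j$ in a subpath, and by Lemma~\ref{lem:exchange} these $h$ subpaths lie in one component of $G[V_j]$. Grow them into a partition of that component into connected sets $B_{1,j},\dots,B_{h,j}$. The graph on $[h]$ recording which of these sets touch is connected, so it contains a tree $F_j$ with $k$ vertices. There are at most $t^{2k}$ trees with $k$ vertices taken from $[h]$. Hence some tree $F$ equals $F_j$ for $\ell$ indices $j$. Take the sets $B_{i,j}$ for these indices $j$ and for $i\in V(F)$. Together with the subpaths of the rows $R_i$ that join consecutive ones, they give $F\cart P_\ell$ as a minor.
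\end{proof}

\section{Finding a chain}\label{sec:chain}

The \textbf{completion} of a tree decomposition $\mathcal D$ of $G$ is the graph $H$ on $V(G)$ in which two vertices are adjacent when they share a bag. Note that $\mathcal D$ is also a tree decomposition of $H$. A nonempty graph is \textbf{$k$-indecomposable} if deleting a clique of size less than $k$ never leaves two or more components. In particular, such a graph is connected.

\begin{lemma}\label{lem:chain}
Let $n\geq2$, and let $H$ be the completion of a tree decomposition $\mathcal D$ of width less than $t$. If some $k$-indecomposable induced subgraph $H[U]$ has diameter at least $(2n)^{2t}$, then $\mathcal D$ has a chain of $n$ edges and height at least $k$.
\end{lemma}

\begin{proof}
Let $N=(2n)^{2t-1}$, and take $u,u'\in U$ at distance more than $2N$ in $H[U]$. The subtrees $T_u$ and $T_{u'}$ are disjoint. Let $P$ be the shortest path of $T$ from the first to the second. For each edge $e$ of $P$, the clique $S_e\cap U$ avoids $u$ and $u'$ and separates them in $H[U]$. Thus $|S_e\cap U|\geq k$.

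For $z\in V(P)$, let $\delta(z)$ be the distance in $H[U]$ from $u$ to the clique $W_z\cap U$. Consecutive cliques intersect, so $\delta$ increases by at most one at each step along $P$. It starts at $0$ and ends at a value of at least $2N$. For $0\leq i\leq N$, let $z_i$ be the first node with $\delta(z_i)=2i$. These nodes appear in order. The vertices of $W_{z_i}\cap U$ are at distance $2i$ or $2i+1$ from $u$, so these sets are pairwise disjoint.

For a path $Q=T[z_i,z_j]$ with $i<j$, call $j-i$ its span. Let $m(Q)$ be the least size of an adhesion along $Q$, and let $X(Q)$ be the intersection of the bags along $Q$. The set $X(Q)$ avoids $U$ and lies in every adhesion along $Q$, so
\begin{equation}\label{eq:height}
|X(Q)|+k\leq m(Q)\leq t.
\end{equation}
In particular, $\mu(Q)=m(Q)+|X(Q)|$ belongs to $[2t-1]$.

Start with $Q=T[z_0,z_N]$. Cut $Q$ into $2n$ consecutive subpaths $Q_1,\dots,Q_{2n}$ of equal span. If $\mu(Q_i)>\mu(Q)$ for some $i$, replace $Q$ by $Q_i$ and repeat. There are at most $2t-2$ replacements, so the span remains a multiple of $2n$. We always have $m(Q_i)\geq m(Q)$ and $X(Q_i)\supseteq X(Q)$, so when the process stops, both are equalities for every $i$.

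For $i\in[n]$, choose an edge $e_i$ of $Q_{2i}$ with $|S_{e_i}|=m(Q)$. For $i<j$ we have
\[
X(Q)\subseteq S_{e_i}\cap S_{e_j}\subseteq X(Q_{2i+1})=X(Q).
\]
So $(e_1,\dots,e_n)$ is a chain with core $X(Q)$, and its height is at least $k$ by~\eqref{eq:height}.
\end{proof}

\section{Graphs with no long ladder minor have bounded \texorpdfstring{$k$}{k}-treedepth}\label{sec:upper}

It remains to carry out the recursion on distance layers.

\begin{lemma}\label{lem:layers}
Let $H$ be the completion of a tree decomposition of width less than $t$, and let $D$ be a positive integer. If every $k$-indecomposable induced subgraph of $H$ has diameter less than $D$, then $\td_k(H)\leq D^{t-1}$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that if a nonempty set $U\subseteq V(H)$ has at most $s$ vertices in each bag, then $\td_k(H[U])\leq D^{s-1}$. This is clear when $|U|=1$. If $H[U]$ is not $k$-indecomposable, then it is a $(<k)$-clique-sum of two smaller induced subgraphs, and we conclude by induction.

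So assume that $H[U]$ is $k$-indecomposable and $|U|\geq2$. Then $H[U]$ has an edge, so $s\geq2$. Fix $u\in U$. Let $L_i$ be the set of vertices at distance $i$ from $u$ in $H[U]$, and let $U_i=L_0\cup\dots\cup L_i$. Each $U_i$ is connected in $H$, and $U_{D-1}=U$. Let $i\geq1$, and let $C$ be the vertex set of a component of $H[L_i]$.

First, the neighbors of $C$ in $U_{i-1}$ form a clique. This is trivial for $i=1$. For $i\geq2$, the sets $C$ and $U_{i-2}$ do not touch in $H$, so the subtrees $T_C$ and $T_{U_{i-2}}$ are disjoint. For each neighbor $y\in U_{i-1}$ of $C$, the subtree $T_y$ meets both, and so contains the path between them. Hence these neighbors share a bag.

Second, $|W_z\cap C|\leq s-1$ for every node $z$. Let $z'$ be the node of $T_{U_{i-1}}$ closest to $z$. Each $y\in W_z\cap C$ has a neighbor in $U_{i-1}$, so $T_y$ contains $z'$. Thus $W_{z'}$ contains $W_z\cap C$ and also a vertex of $U_{i-1}$, which gives the inequality.

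By induction, $\td_k(H[C])\leq D^{s-2}$. Lemma~\ref{lem:attach} now yields $\td_k(H[U_i])\leq\td_k(H[U_{i-1}])+D^{s-2}$ for every $i\geq1$. Therefore $\td_k(H[U])\leq1+(D-1)D^{s-2}\leq D^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\mathcal D$ be an extremal tree decomposition of $G$, and let $H$ be its completion. The width of $\mathcal D$ is $\tw(G)<t$. Put $n=4\ell t^{2k}$ and $D=(2n)^{2t}$. By Lemma~\ref{lem:ladder}, $\mathcal D$ has no chain of $n$ edges and height at least $k$. By Lemma~\ref{lem:chain}, every $k$-indecomposable induced subgraph of $H$ has diameter less than $D$. Since $G$ is a spanning subgraph of $H$, Lemmas~\ref{lem:attach} and~\ref{lem:layers} give
\[
\td_k(G)\leq\td_k(H)\leq D^{t-1}\leq\big(8\ell t^{2k}\big)^{2t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\td_k\leq d$ on $\mathcal C$ for some integer $d\geq0$, then (2) holds with $\ell=k2^d$ by Proposition~\ref{prop:lower}. Conversely, assume (2). The grid $P_k\cart P_\ell$ is a $(k,\ell)$-ladder, so Theorem~\ref{thm:grid} with $r=\max\{k,\ell\}$ bounds the treewidth on $\mathcal C$. Theorem~\ref{thm:bound} then bounds $\td_k$ on $\mathcal C$.
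\end{proof}

\section{Conclusion}\label{sec:conclusion}

An extremal tree decomposition is chosen without reference to $k$ or $\ell$. The proof therefore shows slightly more than Theorem~\ref{thm:bound}. Every graph $G$ has a single chordal supergraph $H$, with the same vertices and the same treewidth, such that $\td_k(H)$ obeys the bound of Theorem~\ref{thm:bound} for every pair $(k,\ell)$ for which $G$ has no $(k,\ell)$-ladder minor.

The exponential dependence on the treewidth comes from Lemmas~\ref{lem:chain} and~\ref{lem:layers}. We do not know whether it can be avoided in Theorem~\ref{thm:bound}.

\begin{problem}
For each fixed $k$, is the $k$-treedepth of graphs with no $(k,\ell)$-ladder minor bounded by a polynomial in $\ell$?
\end{problem}

\appendix
\section{Atomic tree decompositions are linked}

The argument below is that of Bellenbaum and Diestel~\cite{BD}, restricted to the case we use.

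\begin{proof}[Proof of Theorem~\ref{thm:linked}]
Take a counterexample with $P=T[p,q]$ as short as possible. By Menger's Theorem, some set $Y$ of fewer than $m$ vertices meets all $(W_p,W_q)$-paths. Choose $Y$ of minimum size and, subject to this, with $\sum_{y\in Y}\dist_T(T_y,P)$ minimum. Write $V(G)=A\cup B$, where $W_p\subseteq A$, $W_q\subseteq B$, $A\cap B=Y$, and no edge joins $A\setminus B$ to $B\setminus A$. Again by Menger's Theorem, there are disjoint $(W_p,W_q)$-paths $R_y$, for $y\in Y$, with $y\in V(R_y)$.

For a node $z$, let $Y_z$ be the set of all $y\in Y\setminus W_z$ such that $z$ lies on the path from $T_y$ to $q$. The bags $W_z^A=(W_z\cap A)\cup Y_z$ form a tree decomposition of $G[A]$ with $W_q^A=Y$. Symmetrically, we obtain a tree decomposition of $G[B]$ with bags $W_z^B$ and $W_p^B=Y$. Joining the two trees at these two nodes gives a tree decomposition $\mathcal D'$ of $G$.

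If $y\in Y_z$, then every path from $y$ to $W_q$ meets $W_z$. The part of $R_y$ after $y$ avoids $A$, so $R_y$ meets $W_z\setminus A$. Hence $|Y_z|\leq|W_z\setminus A|$, that is, $|W_z^A|\leq|W_z|$.

We claim that this inequality is strict when $W_z\not\subseteq A$. Otherwise $Y'=(Y\setminus Y_z)\cup(W_z\setminus A)$ has size $|Y|$. It meets every $(W_p\cup W_z,W_q)$-path. Indeed, such a path avoiding $Y'$ would start in $A$. Its last vertex in $A$ would be in $Y$, hence in $Y_z$, and so the path would later meet $W_z\setminus A\subseteq Y'$. If $z\in V(P)$, then $z\neq p$ as $W_p\subseteq A$, and $z\neq q$ as $|W_q|>|Y'|$, so $T[z,q]$ is a shorter counterexample. If $z\notin V(P)$, then each $T_y$ with $y\in Y_z$ is farther from $P$ than $z$ is, so $Y'$ contradicts the choice of $Y$. This proves the claim, and the same statements hold for $B$.

Thus a bag contained in neither $A$ nor $B$ is replaced in $\mathcal D'$ by two smaller bags. Every other bag is replaced by itself and a subset of $Y$. Some bag along $P$ is of the first kind, since otherwise an adhesion along $P$ would be contained in $A\cap B=Y$. That bag has size at least $m>|Y|$. So $\mathcal D'$ has smaller fatness, a contradiction.
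\end{proof}

\begin{thebibliography}{DHM+26}

\bibitem[BD02]{BD}
P.~Bellenbaum and R.~Diestel.
Two short proofs concerning tree-decompositions.
\textit{Combin. Probab. Comput.}, 11:541--547, 2002.

\bibitem[BK96]{BK}
H.~L. Bodlaender and T.~Kloks.
Efficient and constructive algorithms for the pathwidth and treewidth of graphs.
\textit{J. Algorithms}, 21:358--402, 1996.

\bibitem[BP17]{BP}
M.~Boja\'nczyk and Mi.~Pilipczuk.
Optimizing tree decompositions in MSO.
arXiv:1701.06937, 2017.

\bibitem[CC16]{CC}
C.~Chekuri and J.~Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\textit{J. ACM}, 63(5), Article 40, 2016.

\bibitem[CT21]{CT}
J.~Chuzhoy and Z.~Tan.
Towards tight(er) bounds for the excluded grid theorem.
\textit{J. Combin. Theory Ser. B}, 146:219--265, 2021.

\bibitem[DHM+26]{DHMMRS}
M.~Dumas, J.~Hodor, T.~Mazur, P.~Micek, C.~Rambaud, and G.~Stamoulis.
Invitation to torso parameters of annotated graphs.
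arXiv:2610.25905, 2026.

\bibitem[DM18]{DM}
R.~Diestel and M.~M\"uller.
Connected tree-width.
\textit{Combinatorica}, 38:381--398, 2018.

\bibitem[DMW05]{DMW}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layout of graphs with bounded tree-width.
\textit{SIAM J. Comput.}, 34:553--579, 2005.

\bibitem[HJM+22]{HJMSW}
T.~Huynh, G.~Joret, P.~Micek, M.~T. Seweryn, and P.~Wollan.
Excluding a ladder.
\textit{Combinatorica}, 42:405--432, 2022.

\bibitem[KP08]{KP}
A.~K\"undgen and M.~J. Pelsmajer.
Nonrepetitive colorings of graphs of bounded tree-width.
\textit{Discrete Math.}, 308:4473--4478, 2008.

\bibitem[OOT93]{OOT}
B.~Oporowski, J.~Oxley, and R.~Thomas.
Typical subgraphs of 3- and 4-connected graphs.
\textit{J. Combin. Theory Ser. B}, 57:239--257, 1993.

\bibitem[Ram25]{Rambaud}
C.~Rambaud.
Excluding a rectangular grid.
arXiv:2501.11617, 2025.

\bibitem[RS86]{RS}
N.~Robertson and P.~D. Seymour.
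Graph minors. V. Excluding a planar graph.
\textit{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem[Tho90]{Thomas}
R.~Thomas.
A Menger-like property of tree-width: the finite case.
\textit{J. Combin. Theory Ser. B}, 48:67--76, 1990.

\end{thebibliography}

\end{document}
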